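\documentclass[10pt]{article}
\usepackage{amsthm}
\usepackage{fullpage}
\usepackage{amssymb, amsmath}
\usepackage{mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}
\numberwithin{thm}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\RG}{\mathbf{RG}}
\newcommand{\Col}{\mathbf{Col}}
\newcommand{\Int}{\mathbf{Int}}
\newcommand{\Ord}{\mathbf{Ord}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\cl}{\mathrm{cl}}

\title{A Mayer--Vietoris proof of Hall's theorem for reconfigurations}
\author{Claude}
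\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The topological Hall theorem guarantees a colorful simplex in a vertex-colored complex when the subcomplexes induced by sets of colors are sufficiently connected. Wdowinski showed that one extra unit of connectedness makes the reconfiguration graph on colorful simplices connected, and that each further unit raises the homological connectedness of the space of colorful simplices. We prove these theorems by a short induction on the number of colors. The color classes are allowed to overlap, and the inductive step is a single application of the Mayer--Vietoris sequence. A similar induction on rank proves the matroidal generalization directly. We also show that the higher dimensional theorem fails for homotopical connectedness, which answers a question of Wdowinski.
\end{abstract}

\section{Introduction}

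Throughout, $[n]$ stands for $\{1,\ldots,n\}$, and if $V_1,\ldots,V_n$ are sets and $I \subseteq [n]$, then $V_I$ stands for $\bigcup_{i\in I} V_i$.

Many transversal problems ask for a \textit{colorful simplex}: a face of a simplicial complex $\cC$ with exactly one vertex in each of the color classes $V_1,\ldots,V_n$. The topological Hall theorem, which goes back to Aharoni and Haxell \cite{AH} and Meshulam \cite{Mes01,Mes03}, provides one whenever each induced subcomplex $\cC[V_I]$ is $(|I|-2)$-connected. The associated reconfiguration problem asks whether any two colorful simplices are linked by a sequence of one-vertex exchanges. Buys, Kang, and Ozeki \cite{BKO} studied this problem for independent transversals in graphs of bounded degree.

Wdowinski \cite{W} found a general topological answer. If each $\cC[V_I]$ is $(|I|-1)$-connected, then the reconfiguration graph is connected (Theorem \ref{thm:graph}). More generally, an excess of $m$ in the Hall condition makes the space of colorful simplices, called the \textit{colorful complex}, homologically $(m-1)$-connected (Theorem \ref{thm:complex}). These theorems and their matroidal extensions imply the result of \cite{BKO}, as well as reconfiguration versions of the colorful Helly, colorful Carath\'eodory, and Tverberg theorems.

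The only earlier proofs we know of are those in \cite{W}. The statement about the graph is proved there in two ways: by a Sperner-type lemma on triangulated prisms, and by a chain homotopy followed by a flow argument. The higher dimensional statement requires subdivision and restriction operators on chains, six lemmas about them, and another chain homotopy. The matroidal extension further uses a join with the dual matroid and interval subdivisions of posets.

Our purpose is to replace these arguments by one short induction. For a set $W$ of vertices, let $\bU(W)$ be the order complex of the faces of $\cC$ that meet $W$. It has the same homology as $\cC[W]$, and the colorful complex is exactly $\bU(V_1) \cap \cdots \cap \bU(V_n)$. The proof rests on the identity
\begin{align*}
	\bigl(\bU(V_1) \cap \cdots \cap \bU(V_{n-1})\bigr) \cup \bU(V_n) = \bU(V_1 \cup V_n) \cap \cdots \cap \bU(V_{n-1} \cup V_n).
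\end{align*}
The right-hand side is a colorful complex for $n-1$ overlapping classes, and these classes satisfy the Hall condition with one more unit of excess. That unit pays for the shift of degree in the Mayer--Vietoris sequence. The argument does not assume the topological Hall theorem, which comes out as the case $m=0$.

The ingredients have precedents in work on existence. The complexes $\bU(V_i)$ and Lemma \ref{lem:retract} appear in Meunier and Montejano's proof of the topological Hall theorem \cite[Section 4.2]{MM}, where they are combined with a nerve theorem for unions. Montejano \cite[Theorem $\Sigma_m$]{Mon} used a Mayer--Vietoris induction to show that a family of open sets has a common point when its unions have suitable vanishing homology, and Schnider and Sober\'on \cite{SS} used a related induction for homology cells. Our Theorem \ref{thm:homology} is a statement of this type in an arbitrary degree. For matroids, the closest work is that of Kalai and Meshulam \cite[Sections 3 and 4]{KM}. They use the complexes $\bU(V-K)$, with $K$ a flat, and obtain a criterion for nonempty intersection from a spectral sequence, Alexander duality, and the homology of geometric lattices. What we add is the observation that Wdowinski's theorems concern the higher homology of these same intersections, together with inductions that need none of this machinery.

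Section \ref{sec:main} states the main theorems and the standard facts we use. Section \ref{sec:proof} contains their complete proof. Section \ref{sec:matroid} treats the matroidal generalization, and Section \ref{sec:homotopy} gives a negative answer to the homotopical question raised in \cite[Problem 8.4]{W}. We close with a quantitative remark and an open problem.

\section{Main theorems and topological tools} \label{sec:main}

In this section, we fix our terminology, state the theorems to be proved, and list the background facts needed for the proof.

\subsection{Main theorems}

A \textit{complex} $\cC$ on a finite ground set $V$ is a family of subsets of $V$, called \textit{faces}, that contains $\emptyset$ and is closed under taking subsets. Its vertex set is $V(\cC) \coloneqq \bigcup \cC$. For $W \subseteq V$, we write $\cC[W] \coloneqq \{\sigma \in \cC : \sigma \subseteq W\}$. For $P \subseteq \cC$, the \textit{order complex} $\Ord(P)$ has the members of $P$ as vertices and the chains under inclusion as faces.

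We write $\rH_j$ for reduced simplicial homology, computed from the augmented chain complex, with coefficients in a fixed nonzero abelian group. Thus $\rH_{-1}(\cC) = 0$ exactly when $\cC$ has a vertex, and $\rH_j(\cC)=0$ for $j<-1$. The two connectedness parameters are defined by
\begin{align*}
	\eta_H(\cC) \ge s &\iff \rH_j(\cC;\mathbb{Q}) = 0 \text{ for all } j \le s-2, \\
	\eta_\pi(\cC) \ge s &\iff \cC \text{ is homotopically $(s-2)$-connected}.
\end{align*}
By the Hurewicz and universal coefficient theorems, $\eta_H \ge \eta_\pi$.

Let $\cV = \{V_1,\ldots,V_n\}$ be a partition of $V(\cC)$, with $n \ge 1$. The \textit{reconfiguration graph} $\RG(\cC,\cV)$ has the colorful simplices as its vertices, with $S$ and $T$ adjacent when $S \cup T$ is a face of $\cC$ of size $n+1$. The following is the main theorem of \cite{W}.

\begin{thm}[{\cite[Theorem 2.2]{W}}] \label{thm:graph}
Let $\eta$ be either $\eta_\pi$ or $\eta_H$, and suppose that
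\begin{align*}
	\eta(\cC[V_I]) \ge |I|+1 \hspace{25pt} \text{whenever } \emptyset \ne I \subseteq [n].
\end{align*}
Then the graph $\RG(\cC,\cV)$ is nonempty and connected.
\end{thm}

Its higher dimensional form concerns the \textit{colorful complex}
\begin{align*}
	\Col(\cC,\cV) \coloneqq \Ord\bigl(\{\sigma \in \cC : \sigma \cap V_i \ne \emptyset \text{ for all } i \in [n]\}\bigr).
\end{align*}

\begin{thm}[{\cite[Theorem 2.3]{W}}] \label{thm:complex}
Suppose that, for some integer $m \ge 0$,
\begin{align*}
	\eta_H(\cC[V_I]) \ge |I|+m \hspace{25pt} \text{whenever } \emptyset \ne I \subseteq [n].
\end{align*}
Then $\eta_H(\Col(\cC,\cV)) \ge m+1$.
\end{thm}

\subsection{Topological tools}

We need three textbook facts (see \cite{Hat,Mun}). First, all reduced homology groups of a cone vanish. Second, a complex $\cC$ has the same homology as its barycentric subdivision $\Ord(\cC - \{\emptyset\})$. Third, any two subcomplexes $\cA,\cB$ of a complex have an exact Mayer--Vietoris sequence
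\begin{align} \label{eq:MV}
	\cdots \to \rH_{k+1}(\cA \cup \cB) \to \rH_k(\cA \cap \cB) \to \rH_k(\cA) \oplus \rH_k(\cB) \to \rH_k(\cA \cup \cB) \to \cdots.
\end{align}
Because we use augmented chain complexes, \eqref{eq:MV} holds in every degree, even when some of the complexes have no vertices.

Call a family $P \subseteq \cC$ a \textit{filter} if every face of $\cC$ that contains a member of $P$ lies in $P$. A nonempty chain lies in a filter exactly when its smallest member does. Hence any two filters $P,Q$ satisfy
\begin{align} \label{eq:filters}
	\Ord(P) \cup \Ord(Q) = \Ord(P \cup Q), \hspace{25pt} \Ord(P) \cap \Ord(Q) = \Ord(P \cap Q).
\end{align}

\section{Proof of the main theorems} \label{sec:proof}

In this section, we prove Theorem \ref{thm:complex} and deduce Theorem \ref{thm:graph} from it. We fix a complex $\cC$ on ground set $V$.

\subsection{Faces meeting a given set}

For $W \subseteq V$, put
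\begin{align*}
	\bU(W) \coloneqq \Ord\bigl(\{\sigma \in \cC : \sigma \cap W \ne \emptyset\}\bigr).
\end{align*}
The faces meeting $W$ form a filter, so \eqref{eq:filters} gives
\begin{align} \label{eq:U}
	\bU(W) \cup \bU(W') = \bU(W \cup W'), \hspace{25pt} \Col(\cC,\cV) = \bU(V_1) \cap \cdots \cap \bU(V_n).
\end{align}
The next lemma is standard (see \cite{KM,MM}), and we include a proof for completeness.

\begin{lem} \label{lem:retract}
For every $W \subseteq V$ and every $k$, we have $\rH_k(\bU(W)) \cong \rH_k(\cC[W])$.
\end{lem}

\begin{proof}
Delete from $\bU(W)$ the vertices $\sigma \not\subseteq W$ one at a time, in order of nondecreasing size. When $\sigma$ is about to be deleted, each remaining proper subset of $\sigma$ lies in $W$, and hence in $\sigma \cap W$. Each superset of $\sigma$ contains $\sigma \cap W$. So the link of $\sigma$ is a cone with apex $\sigma \cap W$. The star of $\sigma$ is also a cone, so by \eqref{eq:MV} the deletion does not change the homology. What remains at the end is the barycentric subdivision of $\cC[W]$.
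\end{proof}

\subsection{Higher dimensional connectedness}

We prove a stronger statement, which involves one homology group for each $I$ and does not require the classes to be disjoint. For partitions, it is \cite[Theorem 4.1]{W} with $k = m-1$.

\begin{thm} \label{thm:homology}
Let $V_1,\ldots,V_n$ be arbitrary subsets of $V$, with $n \ge 1$, and let $k$ be an integer. If
\begin{align*}
	\rH_{k+|I|-1}(\cC[V_I]) = 0 \hspace{25pt} \text{whenever } \emptyset \ne I \subseteq [n],
\end{align*}
then $\rH_k\bigl(\bU(V_1) \cap \cdots \cap \bU(V_n)\bigr) = 0$.
\end{thm}

\begin{proof}
We use induction on $n$, for all $k$ at once. The case $n=1$ is Lemma \ref{lem:retract}. For $n \ge 2$, put
\begin{align*}
	\cA \coloneqq \bigcap_{i<n} \bU(V_i), \hspace{20pt} \cB \coloneqq \bU(V_n), \hspace{20pt} \text{so that by \eqref{eq:U},} \hspace{10pt} \cA \cup \cB = \bigcap_{i<n} \bU(V_i \cup V_n).
\end{align*}
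By induction, $\rH_k(\cA) = \rH_k(\cB) = 0$. The $n-1$ sets $V_i \cup V_n$ satisfy the hypothesis with $k+1$ in place of $k$: for nonempty $I \subseteq [n-1]$, their union over $I$ is $V_{I \cup \{n\}}$, and $(k+1)+|I|-1 = k+|I \cup \{n\}|-1$. So induction also gives $\rH_{k+1}(\cA \cup \cB) = 0$. By \eqref{eq:MV}, we get $\rH_k(\cA \cap \cB) = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
For $k \le m-1$ and nonempty $I$, we have $k+|I|-1 \le \eta_H(\cC[V_I])-2$. Thus Theorem \ref{thm:homology} and \eqref{eq:U} give $\rH_k(\Col(\cC,\cV);\mathbb{Q}) = 0$ for every $k \le m-1$.
\end{proof}

\subsection{The reconfiguration graph}

\begin{proof}[Proof of Theorem \ref{thm:graph}]
Since $\eta_H \ge \eta_\pi$, Theorem \ref{thm:complex} applies with $m=1$, so $\Col(\cC,\cV)$ is nonempty and connected. Each of its vertices $\sigma$ contains a colorful simplex. Any two colorful simplices in $\sigma$ are joined by a path in $\RG(\cC,\cV)$, obtained by exchanging vertices one color at a time inside $\sigma$. Hence they all lie in one component $c(\sigma)$ of the graph. If $\sigma \subseteq \tau$, then $c(\sigma) = c(\tau)$, so $c$ is constant on the connected complex $\Col(\cC,\cV)$. As every colorful simplex $S$ lies in $c(S)$, the graph has exactly one component.
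\end{proof}

\section{The matroidal generalization} \label{sec:matroid}

In this section, we show that the same method proves the matroidal theorems of \cite{W}, which extend a theorem of Aharoni and Berger \cite{AB}.

Let $\cC$ be a complex and $\cM$ a matroid, both on ground set $V$. We write $r$ for the rank function of $\cM$ and $\cl$ for its closure operator. The \textit{intersection complex} $\Int(\cC,\cM)$ is the order complex of the faces of $\cC$ that contain a basis of $\cM$. The graph $\RG(\cC,\cM)$ has as vertices the bases of $\cM$ that lie in $\cC$, with two of them adjacent when their union is a face of $\cC$ of size $r(V)+1$.

\begin{thm}[{\cite[Theorem 5.7]{W}}] \label{thm:matroid}
Let $k$ be an integer. If
\begin{align*}
	\rH_{k+r(V)-r(K)-1}(\cC[V-K]) = 0 \hspace{25pt} \text{for every flat } K \ne V,
\end{align*}
then $\rH_k(\Int(\cC,\cM)) = 0$.
\end{thm}

The proof sorts hyperplanes according to whether they contain a fixed element. This device is familiar from Weisner's recursion for the M\"obius function of a geometric lattice (see \cite{Bjo}).

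\begin{proof}
For flats $F \subseteq G$, put
\begin{align*}
	\bP(F,G) \coloneqq \Ord\bigl(\{\sigma \in \cC : \sigma \not\subseteq G \text{ or } \cl(F \cup \sigma) = G\}\bigr).
\end{align*}
This is the order complex of a filter, so \eqref{eq:filters} lets us check the identities below on vertices. We show by induction on $r(G)-r(F)$ that
\begin{align*}
	\rH_d(\bP(F,G)) = 0, \hspace{25pt} \text{where } d \coloneqq k+r(V)-r(G).
\end{align*}
This suffices, because $\Int(\cC,\cM) = \bP(\cl(\emptyset),V)$.

If $F=G$, then $\bP(F,G) = \Ord(\cC)$ is a cone whose apex is the empty face. Otherwise, choose $e \in G-F$, and let $K_1,\ldots,K_t$ be the flats of rank $r(G)-1$ with $F \subseteq K_j \subseteq G-\{e\}$. Define
\begin{align*}
	\cA_0 \coloneqq \bP(\cl(F \cup \{e\}),G), \hspace{25pt} \cA_j \coloneqq \cA_{j-1} \cap \bU(V-K_j) \hspace{10pt} \text{for } j \in [t].
\end{align*}
Every face $\sigma \not\subseteq G$ is a vertex of all the $\cA_j$. Consider a face $\sigma \subseteq G$, and put $K \coloneqq \cl(F \cup \sigma)$. Then $\sigma$ is a vertex of $\cA_0$ exactly when $\cl(K \cup \{e\}) = G$, that is, when $K \in \{G,K_1,\ldots,K_t\}$. Also, $\sigma \subseteq K_j$ exactly when $K \subseteq K_j$. Therefore $\sigma$ is a vertex of $\cA_j$ exactly when $K \in \{G,K_{j+1},\ldots,K_t\}$. In particular, a face $\sigma \subseteq K_j$ is a vertex of $\cA_{j-1}$ exactly when $K = K_j$. It follows that
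\begin{align*}
	\cA_t = \bP(F,G), \hspace{25pt} \cA_{j-1} \cup \bU(V-K_j) = \bP(F,K_j).
\end{align*}
Thus \eqref{eq:MV} and Lemma \ref{lem:retract} give exact sequences
\begin{align*}
	\rH_{d+1}(\bP(F,K_j)) \to \rH_d(\cA_j) \to \rH_d(\cA_{j-1}) \oplus \rH_d(\cC[V-K_j]).
\end{align*}
Since $r(K_j) = r(G)-1$, the first group vanishes by induction, and the last summand vanishes by hypothesis. Induction also gives $\rH_d(\cA_0) = 0$. Hence $\rH_d(\cA_j) = 0$ for $j = 1,\ldots,t$ in turn.
\end{proof}

Write $\cM_{\le \ell}$ for the truncation of $\cM$ to rank $\ell$.

\begin{cor}[{\cite[Theorems 5.2 and 5.5]{W}}] \label{cor:matroid}
Let $1 \le \ell \le r(V)$ and $m \ge 0$ be integers, let $\eta$ be either $\eta_\pi$ or $\eta_H$, and suppose that
\begin{align*}
	\eta(\cC[V-K]) + r(K) \ge \ell+m \hspace{25pt} \text{for every flat } K \text{ with } r(K) < \ell.
\end{align*}
Then $\eta_H(\Int(\cC,\cM_{\le \ell})) \ge m+1$. If $m \ge 1$, then $\RG(\cC,\cM_{\le \ell})$ is nonempty and connected.
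\end{cor}

\begin{proof}
The flats of $\cM_{\le \ell}$ other than $V$ are the flats of $\cM$ of rank less than $\ell$, with unchanged ranks. For such a flat $K$ and for $k \le m-1$, we have $k+\ell-r(K)-1 \le \eta_H(\cC[V-K])-2$. So Theorem \ref{thm:matroid}, applied to $\cM_{\le \ell}$, gives the first assertion. By the basis exchange property, any two bases of $\cM_{\le \ell}$ inside a face $\sigma$ are linked by one-element exchanges inside $\sigma$. The second assertion now follows exactly as in the proof of Theorem \ref{thm:graph}.
\end{proof}

\section{Homotopical connectedness} \label{sec:homotopy}

In this section, we consider whether Theorem \ref{thm:complex} remains true with $\eta_\pi$ in place of $\eta_H$, as asked in \cite[Problem 8.4]{W}. It does for $m \le 1$, since the conclusion then says only that the colorful complex is nonempty, or nonempty and connected. It also does for $n=1$, where $\Col(\cC,\cV)$ is the barycentric subdivision of $\cC$. The next theorem shows that it fails for all $m,n \ge 2$. We use the classical fact that suspending an acyclic complex makes it contractible.

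\begin{thm} \label{thm:counterexample}
For every $n \ge 2$, there are a complex $\cC$ and a partition $\cV = \{V_1,\ldots,V_n\}$ of $V(\cC)$ such that $\cC[V_I]$ is contractible for every nonempty $I \subseteq [n]$, but $\Col(\cC,\cV)$ is not simply connected.
\end{thm}

\begin{proof}
Let $\cK$ be a finite complex whose reduced integral homology vanishes and whose fundamental group is nontrivial, for instance a triangulation of the space in \cite[Example 2.38]{Hat}. Put $V_1 \coloneqq V(\cK)$, and put $V_i \coloneqq \{w_i\}$ for $2 \le i \le n$, where the $w_i$ are new vertices. Define
\begin{align*}
	\cD &\coloneqq \{\sigma : \sigma \subseteq V_1\} \cup \{\sigma \cup \{w_2\} : \sigma \in \cK\}, \\
	\cC &\coloneqq \{\sigma \cup \tau : \sigma \in \cD,\ \tau \subseteq \{w_3,\ldots,w_n\}\}.
\end{align*}
The complex $\cD$ is the union of a simplex and a cone, which intersect in $\cK$. It is therefore simply connected by van Kampen's theorem, and integrally acyclic by \eqref{eq:MV}. By the theorems of Hurewicz and Whitehead, $\cD$ is contractible.

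If $I$ contains some $i \ge 3$, then $\cC[V_I]$ is a cone with apex $w_i$. Otherwise $\cC[V_I]$ is a simplex, a point, or $\cD$. In every case it is contractible. On the other hand, the faces of $\cC$ meeting all classes are the sets $\sigma \cup \{w_2,\ldots,w_n\}$ with $\sigma$ a nonempty face of $\cK$. So $\Col(\cC,\cV)$ is isomorphic to the barycentric subdivision of $\cK$, which is not simply connected.
\end{proof}

\section{Conclusion}

We have seen that the existence, reconfiguration, and higher dimensional forms of the topological Hall theorem all come from one induction, run in different degrees. The induction also gives a bound when the Hall condition fails. Over a field, write $\tilde\beta_k \coloneqq \dim \rH_k$. Then \eqref{eq:MV} gives $\tilde\beta_k(\cA \cap \cB) \le \tilde\beta_k(\cA) + \tilde\beta_k(\cB) + \tilde\beta_{k+1}(\cA \cup \cB)$. In the proof of Theorem \ref{thm:homology}, these three terms account for each nonempty $I \subseteq [n]$ exactly once, so
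\begin{align*}
	\tilde\beta_k(\Col(\cC,\cV)) \le \sum_{\emptyset \ne I \subseteq [n]} \tilde\beta_{k+|I|-1}(\cC[V_I]).
\end{align*}

Like the topological proofs in \cite{W}, our argument gives no useful bound on the length of a reconfiguration sequence. Also, Theorem \ref{thm:counterexample} does not decide whether the particular complexes arising in applications are simply connected. It shows that a proof would need more than the connectedness of the subcomplexes $\cC[V_I]$.

\begin{prob}
Find a natural additional hypothesis on $(\cC,\cV)$ under which the condition of Theorem \ref{thm:complex} with $m=2$ forces $\Col(\cC,\cV)$ to be simply connected.
\end{prob}

\end{document}
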